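\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{The kernel of the electromagnetic far field operator\\ of a dielectric ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
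This paper addresses the question of whether the far field operator of Maxwell's equations can fail to be injective for a homogeneous dielectric other than an isotropic ball. We consider an ellipsoid with a constant, possibly anisotropic, permittivity $N$ such that $N-I$ is definite. We first show that at every positive transmission eigenvalue, the background part of each eigenfunction extends to an entire solution of Maxwell's equations. Every such body therefore has infinitely many non-scattering wave numbers.

We then show that these solutions are Herglotz fields, with real-analytic kernels, when the shape is close to a ball and $N$ is close to a scalar. For an isotropic body of permittivity $n\neq1$ and eccentricity $e$, the condition reads
\[
\max(1,n)\,e^2<c_0,
\]
where $c_0$ is an absolute constant. It does not involve the frequency. Under this condition, the far field operator has a nontrivial kernel exactly at the transmission eigenvalues. The proof uses no separation of variables, and covers an open set of bodies whose only symmetry is $x\mapsto-x$.
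\end{abstract}

\section{Introduction}

Our subject is the time-harmonic Maxwell system for the electric field in three dimensions,
\begin{equation}\label{maxwell}
\curl\curl E-k^2N_\Omega E=0,\qquad x\in\R^3,
\end{equation}
where the relative permittivity $N_\Omega$ equals a constant matrix $N$ in an ellipsoid $\Omega$, and equals the identity outside.

\subsection{Motivation}

Sampling methods in electromagnetic imaging recover the shape of a body from its far field operator, and their justification requires this operator to be injective \cite{CCM,CK}. An element of its kernel is a superposition of plane waves that crosses the body and leaves no trace outside. Such a wave can only exist when $k$ is a transmission eigenvalue, and these wave numbers are customarily excluded by hypothesis.

It is much less clear whether injectivity really fails there. A transmission eigenfunction is defined only inside the body. To produce an element of the kernel, it must continue to all of space, and it must then decay at infinity like a superposition of plane waves. Separation of variables shows that both properties hold for an isotropic ball. For other homogeneous dielectrics with definite contrast, the results that we know of are obstructions. This paper shows that spherical symmetry is needed for neither property.

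\subsection{Setup}

Let $B$ be the unit ball and $S^2$ its boundary. We take $\Omega=A(B)$, with $A$ real, symmetric and positive definite. The matrix $N$ is also real, symmetric and positive definite, and we assume throughout that
\begin{equation}\label{contrast}
N>I\qquad\text{or}\qquad N<I.
\end{equation}
This rules out the trivial case of a wave polarized in the kernel of $N-I$.

An \emph{incident field} is a solution of $\curl\curl E^i=k^2E^i$ in all of $\R^3$, with $k>0$. Its scattered field is the unique $E^s\in H_{\rm loc}(\curl,\R^3)$ that obeys the Silver--M\"uller radiation condition and is such that $E^i+E^s$ solves \eqref{maxwell}; see \cite{CCM}. We call $k$ \emph{non-scattering} if $E^s=0$ outside $\Omega$ for some $E^i\neq0$.

The \emph{Herglotz field} with tangential kernel $g\in L^2(S^2)^3$ is
\[
E_g(x)=\int_{S^2}e^{ikx\cdot d}g(d)\,ds(d).
\]
The \emph{far field operator} $\cF_k$ maps $g$ to the far field pattern of the field scattered from $E_g$. By Rellich's lemma, $\cF_kg=0$ if and only if this scattered field vanishes outside $\Omega$.

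Denote by $H_0(\curl^2,\Omega)$ the space of fields $w$ on $\Omega$ whose extension by zero has $w$, $\curl w$ and $\curl\curl w$ in $L^2(\R^3)^3$. The interior transmission problem asks for $E,E_0\in L^2(\Omega)^3$ such that
\begin{equation}\label{itp}
\curl\curl E=k^2NE,\qquad \curl\curl E_0=k^2E_0,\qquad E-E_0\in H_0(\curl^2,\Omega).
\end{equation}
We write $X_k$ for the space of the fields $E_0$ that occur in \eqref{itp}. A solution with $E_0=0$ is trivial, as one sees by extending $E$ by zero and taking a Fourier transform. The number $k$ is a \emph{transmission eigenvalue} if $X_k\neq\{0\}$. Cakoni, Gintides and Haddar \cite{CGH} proved that under \eqref{contrast}, the positive transmission eigenvalues form an infinite set whose only accumulation point is $+\infty$.

\subsection{Main results}

The first result holds for all shapes and materials as above.

\begin{theorem}\label{th:entire}
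For every $k>0$, each $E_0\in X_k$ extends to an entire function of exponential type on $\C^3$. Its restriction to $\R^3$ is an incident field that is not scattered. The non-scattering wave numbers are therefore exactly the positive transmission eigenvalues, and there are infinitely many of them.
\end{theorem}

The second result identifies the kernel of $\cF_k$. A dilation of $\Omega$ only rescales $k$, so the size of the body plays no role in it.

\begin{theorem}\label{th:herglotz}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $n>0$, $n\ne1$, and $\nu=\max(1,n)$. Assume that, for some $\delta>0$,
\begin{equation}\label{small}
\|A-I\|\le\delta,\qquad \|N-nI\|\le\delta\min(n,|n-1|),\qquad \nu\delta<c_0.
\end{equation}
Then for every $k>0$, the map $g\mapsto E_g|_\Omega$ is an isomorphism from $\ker\cF_k$ onto $X_k$. In particular $\cF_k$ is non-injective for an infinite set of wave numbers.

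Every $g\in\ker\cF_k$ is real-analytic. More precisely, its spherical harmonic components of degree $\ell$ satisfy
\begin{equation}\label{gdecay}
\|g_\ell\|_{L^2(S^2)}\le C_g\left(\frac{\nu\delta}{c_0}\right)^{\ell/2},\qquad \ell\ge0.
\end{equation}
\end{theorem}

Two features of \eqref{small} should be noted:
\begin{itemize}
\item It is independent of $k$. One fixed body is invisible at all of its transmission eigenvalues, including those whose wavelength is much smaller than its distance to a ball.
\item It describes a neighborhood in the space of all pairs $(A,N)$. If $A$ has distinct eigenvalues and shares no eigenvector with $N$, the only isometries that preserve the body are $\pm I$.
\end{itemize}
We do not determine the best value of $c_0$, and we make no claim about $\ker\cF_k$ when \eqref{small} fails.

\subsection{Standard case: the isotropic ball}

For comparison, let $A=I$ and $N=nI$. Let $j_\ell$ be the spherical Bessel function and $Y$ a spherical harmonic of degree $\ell\ge1$. The field $j_\ell(kr)\,\omega\times\nabla_{S^2}Y(\omega)$, where $x=r\omega$, belongs to $X_k$ when
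\[
\sqrt n\,j_\ell(k)\,j_\ell'(k\sqrt n)=j_\ell'(k)\,j_\ell(k\sqrt n).
\]
It is a Herglotz field whose kernel is a single vector spherical harmonic. The other polarization is similar \cite{CK}. Estimate \eqref{gdecay} describes how these kernels spread over the higher degrees when the symmetry is broken.

\subsection{Related work}

The study of obstructions to non-scattering starts with Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS}, who showed for the Helmholtz equation that a right-angled corner scatters every incident wave. Corner results for Maxwell's equations are due to Liu and Xiao \cite{LX}, and to Bl{\aa}sten, Liu and Xiao \cite{BLX}. Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} related non-scattering to free boundary regularity.

The published work on analytic boundaries concerns the scalar equation, which we do not treat here. The survey \cite{CVsurvey} lists spherically symmetric media as the only known non-scattering ones when the contrast is in the lower order term. Vogelius and Xiao \cite{VX} and Xiao \cite{X} showed that for a noncircular ellipse, a fixed smooth Herglotz kernel can be non-scattering at only finitely many wave numbers. Hovsepyan \cite{Hov} showed that an ellipse scatters each single Mathieu mode. These statements are consistent with ours, since our kernels depend on $k$ and are not constructed as separated modes. Chesnel, Haddar, Li and Xiao \cite{CHLX} give non-scattering examples, ellipses among them, with a contrast in the principal part of the scalar equation. We have not found in the literature a homogeneous nonmagnetic dielectric with definite contrast, other than the isotropic ball, for which $\cF_k$ was shown to have a kernel.

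We borrow two ideas. The first is to write \eqref{itp} as a fourth order equation for $E-E_0$, as in Haddar \cite{Had} and in \cite{CGH}. The second is that static boundary problems on ellipsoids have polynomial solutions, by a dimension count. Khavinson and Shapiro \cite{KS} used this to show that the Dirichlet problem on an ellipsoid with entire data has an entire solution. The same structure underlies the theory of inertial modes in rotating ellipsoids; see Backus and Rieutord \cite{BR}, and Colin de Verdi\`ere and Vidal \cite{CdVV}.

\section{Definitions and setup}

The dot product on $\C^3$ is bilinear. We write $\cP_m$ for the polynomials of degree at most $m$, scalar or vector-valued, with $\cP_m=\{0\}$ if $m<0$.

\subsection{Reduction to the unit ball}

We work in the Hilbert space
\[
\cU=\big\{U=(H,\phi)\in H^1_0(B)^3\times H^1_0(B):\ \dv H=0\big\},
\]
with the norm $\|U\|^2=\|\nabla H\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2$.

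We use the following classical facts on vector potentials \cite[Ch.~I, \S3]{GR}. For $U=(H,\phi)\in\cU$ there is a unique field $\cR U\in H^1(B)^3$ with zero tangential trace such that
\begin{equation}\label{R}
\curl\cR U=H,\qquad \dv\cR U=0.
\end{equation}
It depends only on $H$, and $\|\cR U\|_{H^1}\le C\|H\|_{L^2}$. Any other $L^2$ field with zero tangential trace and curl equal to $H$ differs from $\cR U$ by the gradient of a function in $H^1_0(B)$.

Fix a number $n>0$ such that $(n-1)(N-I)$ is positive definite. In Theorem \ref{th:herglotz} we use the $n$ of the statement. Set
\[
\nu=\max(1,n),\qquad L=n^{-1}N,\qquad M=(n-1)(N-I)^{-1},
\]
and define the following operators, with values in $L^2(B)^3$:
\begin{align*}
\cC H&=(\det A)^{-2}A\,\curl(A^2H),\\
\cE_0U&=M\big(\cC H-LA^{-1}\nabla\phi\big),& \cE U&=\cE_0U-nk^2MLA^{-1}\cR U,\\
\cT_0U&=\cC H-A^{-1}\nabla\phi,& \cT U&=\cT_0U-k^2A^{-1}\cR U.
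\end{align*}

\begin{lemma}\label{lem:reduction}
For each $E_0\in X_k$ there is $U\in\cU$ such that
\begin{equation}\label{E0}
(n-1)\,E_0(Ay)=(\cE U)(y),\qquad y\in B,
\end{equation}
and
\begin{equation}\label{weak}
\int_B\cE U\cdot\cT\overline{U'}\,dy=0\qquad\text{for all }U'\in\cU.
\end{equation}
\end{lemma}

\begin{proof}
For a field $w$ on $\Omega$, let $\hat w(y)=Aw(Ay)$. The change of variables formula for the curl is $(\curl w)(Ay)=(\det A)^{-1}A\curl\hat w(y)$. Applied twice, it shows that
\begin{equation}\label{twice}
\curl\hat w=k^2H\qquad\Longrightarrow\qquad k^{-2}(\curl\curl w)(Ay)=\cC H(y).
\end{equation}

Take $w=E-E_0$. The zero extension of $\curl w$ is divergence free and has its curl in $L^2(\R^3)^3$, so it lies in $H^1(\R^3)^3$. Hence $H=k^{-2}\curl\hat w$ is a divergence free element of $H^1_0(B)^3$. We may thus choose $\phi\in H^1_0(B)$ so that $U=(H,\phi)$ satisfies $n\hat w=\nabla\phi+nk^2\cR U$. Subtracting the two equations in \eqref{itp} gives
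\[
(N-I)E_0=k^{-2}\curl\curl w-Nw.
\]
With \eqref{twice}, this is \eqref{E0}.

Now let $U'=(H',\phi')\in\cU$, and define $w'$ by $\hat w'=\nabla\phi'+k^2\cR U'$. Then $w'\in H_0(\curl^2,\Omega)$, and
\[
(k^{-2}\curl\curl w'-w')(Ay)=\cT U'(y).
\]
Since $\Omega$ is convex, dilation and mollification show that $C_c^\infty(\Omega)^3$ is dense in $H_0(\curl^2,\Omega)$ for the graph norm. The equation for $E_0$ can therefore be tested against $w'$. Replacing $U'$ by its conjugate gives \eqref{weak}.
\end{proof}

\subsection{Polynomial subspaces}

Let $\cU_m$ be the subspace of those $U\in\cU$ whose components lie in $\cP_m$. Let $\Pi_m$ be the orthogonal projection of $\cU$ onto $\cU_m$, and $Q_m=I-\Pi_m$.

\begin{proposition}\label{prop:poly}
Let $m\ge0$.
\begin{itemize}
\item[(i)] If $U\in\cU_m$, then $\cR U\in\cP_{m+1}$.
\item[(ii)] If $U\perp\cU_m$, then all first derivatives of the components of $U$ are orthogonal to $\cP_{m-1}$ in $L^2(B)$, and $\cR U$ is orthogonal to $\cP_{m-3}$.
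\item[(iii)] If $U\perp\cU_m$, then $\|\cR U\|_{L^2}\le C(m+1)^{-2}\|U\|$, with $C$ absolute.
\item[(iv)] The union of the spaces $\cU_m$ is dense in $\cU$.
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{app:A}.

\subsection{First steps and architecture of the proof}

Define bounded operators $\cA,\cB_1,\cB_2$ on $\cU$ by
\begin{align*}
\langle\cA U,U'\rangle&=\int_B\cE_0U\cdot\cT_0\overline{U'},\\
\langle\cB_1U,U'\rangle&=n\int_BMLA^{-1}\cR U\cdot\cT_0\overline{U'}+\int_B\cE_0U\cdot A^{-1}\cR\overline{U'},\\
\langle\cB_2U,U'\rangle&=n\int_BMLA^{-1}\cR U\cdot A^{-1}\cR\overline{U'}.
\end{align*}
Equation \eqref{weak} reads $(\cA-k^2\cB_1+k^4\cB_2)U=0$. We will see that $\cA$ is invertible, so that it is equivalent to
\begin{equation}\label{fixed}
U=\cK U,\qquad \cK=\cA^{-1}(k^2\cB_1-k^4\cB_2).
\end{equation}

Section \ref{sec:entire} shows that $\cK$ raises the polynomial degree by at most four, and is small on high degrees. Iterating \eqref{fixed} then makes $\|Q_mU\|$ decay factorially, which proves Theorem \ref{th:entire}.

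This does not suffice for Theorem \ref{th:herglotz}, because an entire field of exponential type may grow exponentially on $\R^3$. We need decay in the \emph{angular} degree, and this is the object of Section \ref{sec:herglotz}. There we freeze the low degree part of $U$, and solve for the remaining part as a holomorphic function of complex $A$ and $N$. Each order of its Taylor expansion about the isotropic ball raises the angular degree by at most two. The Schwarz lemma converts this into \eqref{gdecay}. The frequency determines how many degrees are frozen, but does not affect the size of the domain of holomorphy. This is why \eqref{small} is uniform in $k$.

Section \ref{sec:isotropic} specializes the result to isotropic bodies.

\section{Decay of the polynomial expansion}\label{sec:entire}

\subsection{The static operator}

\begin{lemma}\label{lem:static}
Under \eqref{contrast}, the operator $\cA$ is invertible. If $A=L=M=I$, it is the identity.
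\end{lemma}

\begin{proof}
The field $\cC H(y)$ is the value at $Ay$ of the curl of a divergence free field in $H^1_0(\Omega)^3$, namely $x\mapsto(\det A)^{-1}AH(A^{-1}x)$. For such fields the curl and the gradient have the same $L^2$ norm. So $\|\cC H\|_{L^2}$ is equivalent to $\|\nabla H\|_{L^2}$, with equality if $A=I$. Also, $\cC H$ is orthogonal to $A^{-1}\nabla\phi'$ for every $\phi'\in H_0^1(B)$. The second claim follows.

Let $J(H,\phi)=(H,\phi/n)$ and $z=n^{-1}A^{-1}\nabla\phi$. Then
\[
\langle\cA U,JU\rangle=\int_BM(\cC H-Nz)\cdot\overline{(\cC H-z)}.
\]
We use $M(N-I)=(n-1)I$ and the orthogonality of $\cC H$ and $z$ to write the right side in two ways:
\begin{align*}
\langle\cA U,JU\rangle&=\int_BM(\cC H-z)\cdot\overline{(\cC H-z)}+(n-1)\int_B|z|^2\\
&=\int_BM(\cC H-Nz)\cdot\overline{(\cC H-Nz)}+(1-n)\int_BNz\cdot\bar z.
\end{align*}
The matrix $M$ is positive definite. The first line if $N>I$, and the second if $N<I$, shows that $J\cA$ is coercive. The Lax--Milgram lemma concludes the proof.
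\end{proof}

\subsection{The tail estimate}

The definitions of $\cE,\cA,\cB_1,\cB_2$ make sense for arbitrary complex matrices $A,L,M$ with $A$ invertible. We allow this generality in the next two propositions. We assume that $\cA$ is invertible, and we let $b$ be an upper bound for the norms of $A$, $A^{-1}$, $L$, $M$ and $\cA^{-1}$.

\begin{proposition}\label{prop:tail}
There is $\Lambda\ge1$, depending only on $b$, such that with $\tau=\Lambda k\sqrt\nu$,
\begin{equation}\label{tail}
\|Q_m\cK V\|\le\frac{\tau^2}{4m^2}\|Q_{m-2}V\|+\frac{\tau^4}{4m^4}\|Q_{m-4}V\|,\qquad V\in\cU,\quad m\ge4.
\end{equation}
\end{proposition}

\begin{proof}
The components of $\cE_0U$ and $\cT_0U$ are linear combinations, with constant coefficients, of first derivatives of $U$. They lie in $\cP_{m-1}$ if $U\in\cU_m$. They are orthogonal to $\cP_{m-1}$ if $U\perp\cU_m$, by Proposition \ref{prop:poly}(ii). Hence $\cA$ preserves both $\cU_m$ and $\cU_m^\perp$, and $\cA^{-1}$ commutes with $Q_m$.

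Let $U'\perp\cU_m$. Then $\cT_0\overline{U'}\perp\cP_{m-1}$ and $\cR\overline{U'}\perp\cP_{m-3}$. By Proposition \ref{prop:poly}(i):
\begin{itemize}
\item if $V\in\cU_{m-2}$, then $\cR V\in\cP_{m-1}$ and $\cE_0V\in\cP_{m-3}$, so $\langle\cB_1V,U'\rangle=0$;
\item if $V\in\cU_{m-4}$, then $\cR V\in\cP_{m-3}$, so $\langle\cB_2V,U'\rangle=0$.
\end{itemize}
For general $V$, we may therefore replace $V$ by $Q_{m-2}V$ in the first pairing and by $Q_{m-4}V$ in the second. Each occurrence of $\cR$ then gains a factor $Cm^{-2}$, by Proposition \ref{prop:poly}(iii). This gives
\[
\|Q_m\cB_1V\|\le\frac{C_b\,\nu}{m^2}\|Q_{m-2}V\|,\qquad
\|Q_m\cB_2V\|\le\frac{C_b\,\nu}{m^4}\|Q_{m-4}V\|.
\]
Since $\nu\le\nu^2$, inequality \eqref{tail} holds for $\Lambda$ large enough.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $m_0\ge4$, and let $V\in\cU$ satisfy $Q_{m_0}V=Q_{m_0}\cK V$. Then the series of polynomials
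\begin{equation}\label{series}
\sum_{m\ge1}\cE(\Pi_m-\Pi_{m-1})V
\end{equation}
converges locally uniformly on $\C^3$ to an extension of $\cE V$, and
\begin{equation}\label{growth}
|(\cE V)(z)|\le C\|V\|\,e^{5\tau|z|},\qquad z\in\C^3.
\end{equation}
The constant $C$ and the rate of convergence depend only on $b,k,n,m_0$.
\end{proposition}

\begin{proof}
For $m\ge m_0$ we have $Q_mV=Q_m\cK V$. By \eqref{tail}, the numbers $s_m=m!\,\tau^{-m}\|Q_mV\|$ satisfy
\[
s_m\le\tfrac14s_{m-2}+\tfrac14s_{m-4},\qquad m\ge m_0.
\]
So they are bounded by $\max_{j<m_0}s_j$, and $\|Q_mV\|\le C\|V\|\tau^m/m!$ for all $m\ge0$.

Since $\cU_0=\{0\}$, Proposition \ref{prop:poly}(iv) shows that \eqref{series} converges to $\cE V$ in $L^2(B)^3$. Its $m$-th term lies in $\cP_{m+1}$ and has $L^2$ norm at most $C\|Q_{m-1}V\|$. By Lemma \ref{lem:bernstein}, the series is dominated at $z\in\C^3$ by
\[
C\|V\|\sum_{m\ge1}(m+2)^3(1+4|z|)^{m+1}\frac{\tau^{m-1}}{(m-1)!}\le C'\|V\|\,e^{5\tau|z|}.\qedhere
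\]
\end{proof}

\paragraph{Proof of Theorem \ref{th:entire}.}
Let $E_0\in X_k$, and take $U$ from Lemma \ref{lem:reduction}. By Lemma \ref{lem:static}, $U$ solves \eqref{fixed}. Proposition \ref{prop:growth} and \eqref{E0} show that $E_0$ extends to an entire function of exponential type. The equation $\curl\curl E_0=k^2E_0$ persists by analytic continuation, so $E_0$ is an incident field.

Let $w$ be the zero extension of $E-E_0$. As $E-E_0\in H_0(\curl^2,\Omega)$, the sum $E_0+w$ solves \eqref{maxwell} in $\R^3$. The field $w$ has compact support, hence satisfies the radiation condition. It is therefore the scattered field of $E_0$, and it vanishes outside $\Omega$.

Conversely, suppose that $E^s=0$ outside $\Omega$. By \eqref{maxwell}, $E^s|_\Omega\in H_0(\curl^2,\Omega)$, so $(E^i+E^s,E^i)$ solves \eqref{itp}. Since $E^i$ is analytic, $E^i|_\Omega\neq0$ if $E^i\neq0$. The set of positive transmission eigenvalues is infinite by \cite{CGH}. \qed

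\section{Decay in the angular degree}\label{sec:herglotz}

\subsection{Complex shapes and permittivities}

Fix $n$ and $k$, and let $\sigma=\min(n,|n-1|)$. For complex symmetric matrices $\alpha,\beta$, we take $A=I+\alpha$ and $N=nI+\sigma\beta$. Thus
\[
L=I+\frac\sigma n\,\beta,\qquad M=\Big(I+\frac\sigma{n-1}\,\beta\Big)^{-1}.
\]
The coefficients of $\beta$ in these two formulas have modulus at most one. The operator $\cA$ depends only on $A,L,M$, continuously in norm, and is the identity when these matrices are. Hence there is an absolute constant $\delta_1\in(0,1)$ such that on
\[
\mathcal D=\{(\alpha,\beta):\ \|\alpha\|<\delta_1,\ \|\beta\|<\delta_1\}
\]
the operator $\cA$ is invertible and we may take $b=2$. From now on $\Lambda$ is the corresponding absolute constant, and $\tau=\Lambda k\sqrt\nu$. The operators $\cE$ and $\cK$ are holomorphic on $\mathcal D$.

Choose an integer $m_0\ge\max(4,\tau)$. By \eqref{tail}, $\|Q_{m_0}\cK\|\le\frac12$ on $\mathcal D$. For $u\in\cU_{m_0}$, define
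\begin{equation}\label{defV}
V[\alpha,\beta,u]=(I-Q_{m_0}\cK)^{-1}u .
\end{equation}
Then $\|V\|\le2\|u\|$. Applying $Q_{m_0}$ to $V=u+Q_{m_0}\cK V$ gives $Q_{m_0}V=Q_{m_0}\cK V$, so Proposition \ref{prop:growth} applies uniformly on $\mathcal D$. It follows that
\[
W[\alpha,\beta,u](x)=(\cE V)(A^{-1}x)
\]
is holomorphic in $(\alpha,\beta,x)\in\mathcal D\times\C^3$, is linear in $u$, and satisfies
\begin{equation}\label{boundW}
|W[\alpha,\beta,u](x)|\le C\|u\|\,e^{10\tau|x|}.
\end{equation}
We do not claim that $W$ solves Maxwell's equations for general $(\alpha,\beta,u)$, and this will not be needed.

\subsection{A selection rule}

Write $W=\sum_{j\ge0}W_j$ for the Taylor expansion of $W$ at $(\alpha,\beta)=0$. The term $W_j$ is a homogeneous polynomial of degree $j$ in the entries of $(\alpha,\beta)$.

\begin{lemma}\label{lem:selection}
If $Y$ is a spherical harmonic of degree $\ell>2j+m_0+2$, then
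\[
\int_{S^2}W_j[\alpha,\beta,u](r\omega)\,\overline{Y(\omega)}\,ds(\omega)=0,\qquad r\in\C.
\]
\end{lemma}

\begin{proof}
A rotation $O\in SO(3)$ acts unitarily on $\cU$ by
\[
O\cdot(H,\phi)=\big(OH(O^Ty),\,\phi(O^Ty)\big).
\]
This action preserves $\cU_m$. Rotations commute with $\curl$ and $\nabla$, and with $\cR$ by the uniqueness in \eqref{R}. So rotating the argument of $\cE$, $\cT$ or $\cK$, while conjugating $\alpha$ and $\beta$ by $O$, rotates the result. The same then holds for $V$, for $W$, and for each Taylor term:
\[
W_j[\alpha,\beta,u](O^Tx)=O^T\,W_j[O\alpha O^T,\,O\beta O^T,\,O\cdot u](x).
\]
The coefficients of $O\cdot u$ are polynomials of degree at most $m_0+1$ in the entries of $O$. For fixed $x$, the right side is thus a polynomial in these entries of degree at most $p=2j+m_0+2$.

Such a polynomial is a combination of matrix coefficients of tensor powers of $\C^3$ of order at most $p$. These tensor powers only contain irreducible representations of dimension at most $2p+1$. On the other hand, $O\mapsto Y(O^Te_3)$ is a matrix coefficient of the irreducible representation of dimension $2\ell+1>2p+1$. By Schur's relations, the two functions are orthogonal for the Haar measure. Take $x=re_3$, and note that $O^Te_3$ is uniformly distributed on $S^2$.
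\end{proof}

\subsection{Proof of Theorem \ref{th:herglotz}}

Set $c_0=\delta_1/(40e\Lambda)^2$, where $e$ here denotes Euler's number. Assume \eqref{small}, which implies \eqref{contrast}. The body corresponds to
\[
\alpha_*=A-I,\qquad \beta_*=\sigma^{-1}(N-nI),
\]
and both matrices have norm at most $\delta$. Let $t_*=\delta/\delta_1<1$.

Let $E_0\in X_k$, take $U$ from Lemma \ref{lem:reduction}, and put $u=\Pi_{m_0}U$. By \eqref{fixed}, $U=u+Q_{m_0}\cK U$ at the point $(\alpha_*,\beta_*)$. Comparing with \eqref{defV} and \eqref{E0}, we get
\begin{equation}\label{identify}
U=V[\alpha_*,\beta_*,u],\qquad (n-1)E_0=W[\alpha_*,\beta_*,u].
\end{equation}

The Cartesian components of $E_0$ solve the Helmholtz equation in $\R^3$. In an orthonormal basis of spherical harmonics $Y$, of degrees $\ell=\ell(Y)$, we therefore have
\[
E_0(r\omega)=\sum_Yc_Y\,j_\ell(kr)\,Y(\omega),\qquad c_Y\in\C^3.
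\]
To estimate $c_Y$ for $\ell>m_0+2$, consider
\[
h(t,r)=\int_{S^2}W\Big[\frac t{t_*}\alpha_*,\frac t{t_*}\beta_*,u\Big](r\omega)\,\overline{Y(\omega)}\,ds(\omega),\qquad |t|<1,\quad r\in\C.
\]
This function is holomorphic, and $|h(t,r)|\le Ce^{10\tau|r|}$ by \eqref{boundW}. Here and below, $C$ may depend on $k$, $E_0$ and the body, but not on $Y$. By Lemma \ref{lem:selection}, the coefficient of $t^j$ in $h$ vanishes for $j<(\ell-m_0-2)/2$. The Schwarz lemma yields
\[
|h(t_*,r)|\le C\,t_*^{(\ell-m_0-2)/2}\,e^{10\tau|r|}.
\]

By \eqref{identify}, $h(t_*,r)=(n-1)c_Y\,j_\ell(kr)$. The coefficient of $r^\ell$ in $j_\ell(kr)$ is $k^\ell/(2\ell+1)!!$. Cauchy's inequality on the circle $|r|=\ell/(10\tau)$ gives
\[
|c_Y|\,\frac{k^\ell}{(2\ell+1)!!}\le C\,t_*^{\ell/2}\Big(\frac{10e\tau}{\ell}\Big)^\ell .
\]
Now $(2\ell+1)!!\le(2\ell+1)(2\ell)^\ell$ and $\tau/k=\Lambda\sqrt\nu$. The wave number drops out of the rate, and we obtain
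\begin{equation}\label{cY}
|c_Y|\le C(2\ell+1)\big(20e\Lambda\sqrt{\nu t_*}\big)^\ell=C(2\ell+1)\,2^{-\ell}\Big(\frac{\nu\delta}{c_0}\Big)^{\ell/2}.
\end{equation}
After enlarging $C$, this also holds for the finitely many $Y$ with $\ell\le m_0+2$.

Define $g=(4\pi)^{-1}\sum_Yi^{-\ell}c_YY$. By \eqref{cY}, $g$ satisfies \eqref{gdecay}, and is therefore real-analytic. The Funk--Hecke formula
\[
\int_{S^2}e^{ikr\omega\cdot d}\,Y(d)\,ds(d)=4\pi i^\ell j_\ell(kr)\,Y(\omega)
\]
shows that $E_0=E_g$. It also shows that a Herglotz integral determines its kernel. Since $\dv E_0=0$, we deduce that $d\cdot g(d)=0$, so $g$ is tangential. By Theorem \ref{th:entire}, $E_g$ is not scattered, hence $\cF_kg=0$.

We have shown that every element of $X_k$ is of the form $E_g|_\Omega$, with $g\in\ker\cF_k$ obeying \eqref{gdecay}. Conversely, if $\cF_kg=0$, then $E_g|_\Omega\in X_k$ by Rellich's lemma and the last part of the proof of Theorem \ref{th:entire}. Finally, $E_g|_\Omega=0$ forces $E_g=0$ by analyticity, hence $g=0$. The map $g\mapsto E_g|_\Omega$ is thus an isomorphism from $\ker\cF_k$ onto $X_k$. This space is nontrivial for infinitely many $k>0$ by \cite{CGH}. \qed

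\section{The case $N=nI$}\label{sec:isotropic}

For an isotropic material, the hypothesis of Theorem \ref{th:herglotz} reduces to a condition on the eccentricity.

\begin{corollary}
Let $\Omega$ have semi-axes $a_1\ge a_2\ge a_3$ and eccentricity $e=(1-a_3^2/a_1^2)^{1/2}>0$. Let $N=nI$, with $n>0$ and $n\ne1$. If $\max(1,n)\,e^2<c_0$, then $\cF_k$ is injective if and only if $k$ is not a transmission eigenvalue. Every $g\in\ker\cF_k$ satisfies
\[
\|g_\ell\|_{L^2(S^2)}\le C_g\Big(e\,\sqrt{\max(1,n)/c_0}\Big)^\ell .
\]
\end{corollary}

\begin{proof}
After a dilation, $a_1=1$. Then $\|A-I\|=1-a_3\le e^2$, and Theorem \ref{th:herglotz} applies with $\delta=e^2$.
\end{proof}

For the ball, $\alpha_*=\beta_*=0$, and only the term $W_0$ remains in \eqref{identify}. Lemma \ref{lem:selection} then says that $E_0$ contains finitely many spherical harmonics. This agrees with the solution by separation of variables recalled in the introduction.

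\appendix

\section{Properties of the polynomial subspaces}\label{app:A}

We begin with polynomial solvability of the Dirichlet and Stokes problems on $B$.

\begin{lemma}\label{lem:solve}
Let $m\ge2$.
\begin{itemize}
\item[(a)] For scalar $f\in\cP_{m-2}$, there is $\phi_1\in\cP_m\cap H^1_0(B)$ with $-\Delta\phi_1=f$.
\item[(b)] For vector-valued $f\in\cP_{m-2}$, there are a divergence free field $H_1\in\cP_m\cap H^1_0(B)^3$ and a scalar $q\in\cP_{m-1}$ with $-\Delta H_1+\nabla q=f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=1-|y|^2$. The map $p\mapsto-\Delta(\rho p)$ sends $\cP_{m-2}$ into itself, and is injective by uniqueness for the Dirichlet problem. It is therefore onto, which proves (a).

For (b), let $\cP^0_{m-1}$ be the scalar polynomials in $\cP_{m-1}$ with zero mean on $B$. The map
\[
(p,q)\mapsto\big(-\Delta(\rho p)+\nabla q,\ \dv(\rho p)\big)
\]
sends $(\cP_{m-2})^3\times\cP^0_{m-1}$ into itself. If $(p,q)$ is in its kernel, testing the first component against $\rho\bar p$ gives $\nabla(\rho p)=0$. Thus $p=0$, and then $q=0$. The map is therefore onto, and we solve for the right side $(f,0)$.
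\end{proof}

\paragraph{Proof of Proposition \ref{prop:poly}.}
For a divergence free field $F\in\cP_j$, the field
\[
(\mathcal IF)(y)=\int_0^1s\,F(sy)\times y\,ds
\]
lies in $\cP_{j+1}$, and satisfies $\curl\mathcal IF=F$ and $y\cdot\mathcal IF=0$.

\emph{Item (i).} Let $U=(H,\phi)\in\cU_m$. The field $\mathcal IH-\cR U$ has zero curl, so it equals $\nabla p$ for some $p\in H^2(B)$. We have $\Delta p=\dv\mathcal IH\in\cP_m$.

On $S^2$, the field $\mathcal IH$ is tangential and $\cR U$ is normal, so $\nabla_{S^2}p=\mathcal IH$. Since $y\cdot\mathcal IH$ vanishes identically, it follows that $\Delta_{S^2}p=\dv\mathcal IH$ on $S^2$. The right side is a sum of spherical harmonics of degree at most $m$, and so is $p|_{S^2}$. Hence there is a harmonic $p_0\in\cP_m$ with $p-p_0\in H^1_0(B)$. By Lemma \ref{lem:solve}(a) and uniqueness, $p-p_0\in\cP_{m+2}$. Thus $\cR U=\mathcal IH-\nabla p\in\cP_{m+1}$.

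\emph{Item (ii).} Let $U=(H,\phi)\perp\cU_m$. We first check that
\begin{equation}\label{orth}
H\perp\cP_{m-2}\quad\text{and}\quad\phi\perp\cP_{m-2}\qquad\text{in }L^2(B).
\end{equation}
This is empty if $m<2$. Otherwise, for $f\in\cP_{m-2}$ and $H_1$ as in Lemma \ref{lem:solve}(b),
\[
\int_BH\cdot\bar f=\int_B\nabla H:\nabla\overline{H_1}=\langle U,(H_1,0)\rangle=0.
\]
Part (a) gives the same conclusion for $\phi$. Since $H$ and $\phi$ vanish on $S^2$, an integration by parts shows that their first derivatives are orthogonal to $\cP_{m-1}$.

Next let $p\in\cP_{m-3}$ be vector-valued. Choose $\phi_1\in\cP_{m-2}\cap H^1_0(B)$ with $\Delta\phi_1=\dv p$, taking $\phi_1=0$ if $m\le3$. Then $p=\nabla\phi_1+\curl q$, where $q=\mathcal I(p-\nabla\phi_1)\in\cP_{m-2}$. The field $\cR U$ is divergence free and has zero tangential trace, so \eqref{orth} gives
\[
\int_B\cR U\cdot\bar p=\int_BH\cdot\bar q=0.
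\]

\emph{Item (iii).} For $m\ge3$, apply Lemma \ref{lem:jackson} to $\cR U$, and then to $H$:
\[
\|\cR U\|_{L^2}\le\frac{\|\nabla\cR U\|_{L^2}}{m-2}\le\frac{C\|H\|_{L^2}}{m-2}\le\frac{C\|U\|}{(m-1)(m-2)}.
\]
For $m\le2$, the claim follows from the boundedness of $\cR$.

\emph{Item (iv).} If $U$ is orthogonal to every $\cU_m$, then by \eqref{orth} its components are orthogonal to all polynomials. Hence $U=0$. \qed

\section{Two inequalities for polynomials}

Both inequalities are classical. We include the proofs because their constants enter the argument.

\begin{lemma}\label{lem:jackson}
If $f\in H^1(B)$ is orthogonal to $\cP_{m-1}$, with $m\ge1$, then $\|f\|_{L^2}\le m^{-1}\|\nabla f\|_{L^2}$.
\end{lemma}

\begin{proof}
Consider the form and the operator
\[
\mathfrak d(f,p)=\int_B\nabla f\cdot(I-yy^T)\nabla\bar p,\qquad \cL p=-\dv\big((I-yy^T)\nabla p\big).
\]
The matrix $I-yy^T$ annihilates the normal on $S^2$. Thus $\mathfrak d(f,p)=\int_Bf\,\overline{\cL p}$ for every polynomial $p$. For $p\in\cP_j$ we have $\cL p-j(j+3)p\in\cP_{j-1}$. Being symmetric, $\cL$ therefore acts as $j(j+3)$ on the orthogonal complement of $\cP_{j-1}$ in $\cP_j$.

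Let $f_j$ be the $L^2$ projection of $f$ onto that complement, so that $f_j=0$ for $j<m$. Bessel's inequality for the nonnegative form $\mathfrak d$ gives
\[
m^2\|f\|_{L^2}^2\le\sum_{j\ge m}j(j+3)\|f_j\|_{L^2}^2\le\mathfrak d(f,f)\le\|\nabla f\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bernstein}
For $p\in\cP_m$ and $z\in\C^3$, we have $|p(z)|\le(m+1)^3(1+4|z|)^m\|p\|_{L^2(B)}$.
\end{lemma}

\begin{proof}
The cube $[-\frac12,\frac12]^3$ is contained in $B$. Expand $p$ on this cube in the orthonormal system
\[
\prod_{i=1}^3\sqrt{2j_i+1}\,P_{j_i}(2y_i),\qquad j_1+j_2+j_3\le m,
\]
where $P_j$ is the Legendre polynomial. Laplace's integral formula gives $|P_j(\zeta)|\le(1+2|\zeta|)^j$ for $\zeta\in\C$. The claim follows from the Cauchy--Schwarz inequality and $\sum_{j\le m}(2j+1)=(m+1)^2$.
\end{proof}

\end{document}
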